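# A short proof of the optimality of dividend barriers for a spectrally negative Lévy process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avram, Palmowski and Pistorius showed that a double barrier strategy is optimal for a company whose surplus is a spectrally negative Lévy process and whose shareholders must prevent ruin by costly bail-outs. We prove this by a direct comparison. Every payment of a competing strategy is moved to the next time at which the barrier strategy has no reserves, and at such times no solvent strategy can have made larger net payments. The proof uses no variational inequality, no Itô formula and no optimization over barriers, and it also yields the explicit value function. We also give a short proof of the companion theorem on the classical dividend problem, without its smoothness hypothesis.

## 1. Introduction

In the Cramér–Lundberg model an insurer collects premiums at a constant rate and pays claims that form a compound Poisson process. De Finetti [5] proposed to value such a company by the expected discounted dividends it can distribute before ruin. In a variant of his problem ruin is forbidden, and the shareholders cover deficits at a cost $\varphi>1$ per unit. Avram, Palmowski and Pistorius [2] treat both problems for a spectrally negative Lévy process. Their Theorem 2 gives conditions under which a barrier solves the first, and their Theorem 3 shows that a double barrier always solves the second.

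The proof of the latter theorem in [2] computes the value of every double barrier strategy and maximizes over the level. It then establishes gradient bounds and concavity, derives a generator inequality above the barrier from the resolvent of the doubly reflected process, and applies a verification theorem based on Itô's formula. Noba [12] allows two-sided jumps. He replaces scale functions by perturbations of the paths, but keeps the maximization over levels and the verification theorem; see also Mata López, Noba, Pérez and Yamazaki [11]. Noba [13] avoids Itô's formula, for general Markov additive processes, by dynamic programming over discrete dividend dates followed by an approximation.

Here these steps are replaced by one inequality, Theorem 1, which follows from the strong Markov property and Fubini's theorem. The inequality proves optimality and identifies the derivative of the value function at the same time. Scale functions serve only to locate the barrier and to write down the answer. For the classical problem we observe that a multiple of the scale function bounds the value of every strategy. The generator is then needed only above the barrier, where the candidate is affine.

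Several ingredients are borrowed. The description of the optimal level by the Laplace transform of a ruin time occurs in [2] and [12]. The link between marginal value and absorption at zero goes back to work on reflected follower problems, such as Karatzas and Shreve [7], and is applied to dividends by Ferrari and Schuhmann [6]. Proving optimality through a supergradient and its optional projection is the method of Bank and Riedel [4]. Proposition 1 follows the approximation idea of Renaud and Zhou [15]. Verification by supermartingale properties instead of smoothness is developed in [3], which goes much further on the classical problem, so we claim no priority for the added generality of Theorem 2. What we believe to be new is the comparison at the zeros of the doubly reflected process.

Section 2 states the problems and Section 3 treats a single barrier. The comparison is in Section 4. In Section 5 we state and prove Theorems 2 and 3, numbered as in [2], and Section 6 contains two examples.

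## 2. Problem setting

Let $X$ be a Lévy process with respect to a filtration satisfying the usual conditions. It has no positive jumps, its paths are not monotone, and it starts from $x$ under $\mathbf P_x$. Write $\nu$ for its Lévy measure, $\lambda=\nu(-\infty,0)$, $\psi(\theta)=\log\mathbf E_0[e^{\theta X_1}]$ and $\mu=\psi'(0^+)=\mathbf E_0[X_1]$. If $X$ has bounded variation, its drift is denoted by $\delta>0$. As in [2], we assume that $X$ has unbounded variation or that $\nu$ is absolutely continuous, and we fix a discount rate $q>0$.

A *control* is a nondecreasing, right-continuous, adapted process $A$ with $A_{0-}=0$. Integrals against $dA$ include the atom at $0$. By Fubini's theorem,
$$\int_0^\infty e^{-qt}\,dA_t=\int_0^\infty qe^{-qt}A_t\,dt. \tag{2.1}$$
Dividend processes in [2] are left-continuous. Passing to right limits changes neither the payments nor the ruin time, and it preserves nonnegativity of the reserves. The classes below therefore contain those of [2].

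In the *classical problem* a strategy $\pi\in\Pi$ is a control $L$. The reserves are $U=X-L$, ruin occurs at $\sigma^\pi=\inf\{t\ge0:U_t<0\}$, and
$$v_\pi(x)=\mathbf E_x\Big[\int_0^{\sigma^\pi}e^{-qt}\,dL_t\Big],\qquad v_*=\sup_{\pi\in\Pi}v_\pi .$$
A lump sum at time $\sigma^\pi$ counts only if the reserves cover it, that is, if $U_{\sigma^\pi}\ge0$. The strategies with $U\le C$ form the class $\Pi_{\le C}$.

In the *bail-out problem* we assume, as in Section 2 of [2], that $\mu>-\infty$ and $\varphi>1$. A strategy $\bar\pi\in\overline\Pi$ is a pair of controls $(L,R)$ such that $V=X-L+R\ge0$ and $\int_0^\infty e^{-qt}dR_t<\infty$ a.s. We set
$$\bar v_{\bar\pi}(x)=\mathbf E_x\Big[\int_0^\infty e^{-qt}(dL_t-\varphi\,dR_t)\Big],\qquad \bar v_*=\sup_{\bar\pi\in\overline\Pi}\bar v_{\bar\pi}.$$
By (2.1),
$$\bar v_{\bar\pi}(x)=x+\frac\mu q-q\,\mathbf E_x\Big[\int_0^\infty e^{-qt}V_t\,dt\Big]-(\varphi-1)\,\mathbf E_x\Big[\int_0^\infty e^{-qt}\,dR_t\Big]. \tag{2.2}$$
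Call $\bar\pi$ *integrable* if the last expectation is finite. Since $L+V=X+R$, the other expectation in (2.2) and $\mathbf E_x[\int_0^\infty e^{-qt}dL_t]$ are then finite too. All other strategies have value $-\infty$ and can be ignored.

## 3. Reflected Lévy processes

### 3.1. Scale functions

Let $\Phi>0$ solve $\psi(\Phi)=q$. The scale function $W=W^{(q)}$ vanishes on $(-\infty,0)$, is continuous on $[0,\infty)$, and has Laplace transform $1/(\psi(\theta)-q)$ for $\theta>\Phi$. For real $x$ put
$$Z(x)=1+q\int_0^xW(y)\,dy,\qquad \overline Z(x)=\int_0^xZ(y)\,dy.$$
We write $(W*p)(x)=\int_0^xW(x-y)p(y)\,dy$ for $x\geq 0$, and $(W*p)(x)=0$ for $x<0$.

We use the following standard facts; see [9] and Chapter 8 of [10]. The function $W$ is positive and $C^1$ on $(0,\infty)$, and $W'(0):=W'(0^+)$ exists in $(0,\infty]$. If $X$ has unbounded variation, then $W(0)=0$. Otherwise $W(0)=1/\delta$ and $W'(0)=(q+\lambda)/\delta^2$.

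Let $T_a^+$ and $T_0^-$ be the entrance times of $X$ into $(a,\infty)$ and $(-\infty,0)$, and let $T_{0,a}$ be their minimum. For $a>0$, $x\in[0,a]$ and continuous $p$, Theorems 8.1 and 8.7 of [10] give
$$\mathbf E_x\big[e^{-qT_a^+};\,T_a^+<T_0^-\big]=\frac{W(x)}{W(a)}, \tag{3.1}$$
$$\mathbf E_x\Big[\int_0^{T_{0,a}}e^{-qt}p(X_t)\,dt\Big]=\frac{W(x)}{W(a)}(W*p)(a)-(W*p)(x). \tag{3.2}$$
The left side of (3.1) is at most $\mathbf E_x[e^{-qT_a^+}]=e^{-\Phi(a-x)}$, so $e^{-\Phi x}W(x)$ is nondecreasing. Hence
$$W'\ge\Phi W>0\ \text{ on }(0,\infty),\qquad \lim_{x\to\infty}W'(x)=\infty. \tag{3.3}$$

### 3.2. Reflection at an upper barrier

Let $S_t=\sup_{s\le t}X_s$. The barrier strategy $\pi_a$ pays $L^a=(S-a)^+$ and leaves the reserves
$$U^a=\min\{X,\ a-(S-X)\}. \tag{3.4}$$
For $a>0$ and $x\in[0,a]$, Avram, Kyprianou and Pistorius ([1], Theorem 1) show that its ruin time $\sigma_a$ satisfies
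$$\mathbf E_x[e^{-q\sigma_a}]=Z(x)-qW(x)\frac{W(a)}{W'(a)}. \tag{3.5}$$
We shall work with the variant
$$k_a(x)=\mathbf E_x[e^{-q\rho}],\qquad \rho=\inf\{t\ge0:U_t^a\le0\}.$$

**Lemma 1.** *Let $a>0$. The function $k_a$ is nonincreasing, equals $1$ at $0$, and is constant on $[a,\infty)$. On $(0,a]$ it is given by the right side of (3.5).*

*Proof.* The first three assertions follow from (3.4), since $S-X$ does not depend on the starting point. For $0<\varepsilon<x\le a$, the time $\rho$ lies between the first passage of $U^a$ below $\varepsilon$ and $\sigma_a$. The transform of that first passage time is (3.5) with $(x-\varepsilon,a-\varepsilon)$ in place of $(x,a)$. Let $\varepsilon\downarrow0$. □

**Proposition 1.** *If $a>0$, or if $a=0$ and $W'(0)<\infty$, the value of $\pi_a$ is*
$$v_a(x)=(x-a)^++\frac{W(x\wedge a)}{W'(a)}. \tag{3.6}$$

*Proof.* Let $a>0$ and $r(u)=\mathbf E_a[e^{-qT_{a+u}^+};\,T_{a+u}^+<\sigma_a]$. Since $U^a=a$ at time $T^+_{a+u}$, the strong Markov property gives $r(u+u')=r(u)r(u')$. Up to that time $X-u\le U^a\le X$, so for $0<u<a$ identity (3.1) gives
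$$\frac{W(a-u)}{W(a)}\le r(u)\le\frac{W(a)}{W(a+u)}.$$
Thus $r(u)=\lim_nr(u/n)^n=e^{-uW'(a)/W(a)}$ for all $u>0$. The substitution $u=L^a_t$ yields $v_{\pi_a}(a)=\int_0^\infty r(u)\,du=W(a)/W'(a)$. For $x<a$ multiply by (3.1), and for $x>a$ add the initial payment.

The strategy $\pi_0$ pays $x$ at once. If $X$ has unbounded variation, ruin is then immediate. Otherwise $\lambda<\infty$, and dividends flow at rate $\delta$ until the first jump, which is worth $\delta/(q+\lambda)$. In both cases the total is $x+W(0)/W'(0)$. □

## 4. Doubly reflected Lévy processes

Assume $\mu>-\infty$ and fix $a>0$. The double barrier strategy $\bar\pi_{0,a}$ is the solution of the Skorokhod problem on $[0,a]$ (see [8]). That is, it is the pathwise unique pair of controls $(L^*,R^*)$ such that $V^*=X-L^*+R^*$ stays in $[0,a]$ and
$$dL^*\text{ is carried by }\{t:V^*_t=a\},\qquad dR^*\text{ is carried by }\{t:V^*_t=0\}. \tag{4.1}$$
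By uniqueness, $V^*$ starts afresh from $V^*_\tau$ at any stopping time $\tau$. It also agrees with $U^a$ before time $\rho$, which is its first zero. Hence the *next zero*
$$\rho_t=\inf\{s\ge t:V_s^*=0\}$$
satisfies
$$\mathbf E_x[e^{-q\rho_\tau}\mid\mathcal F_\tau]=e^{-q\tau}k_a(V^*_\tau)\quad\text{on }\{\tau<\infty\}. \tag{4.2}$$

**Lemma 2.** *The strategy $\bar\pi_{0,a}$ is integrable.*

*Proof.* As $X$ has no positive jumps, (4.1) shows that $L^*$ has no jumps after time $0$. Let $\tau_n=\inf\{t:L_t^*>L_0^*+n\}$. Then $V^*_{\tau_n}=a$ when $\tau_n<\infty$, so $\mathbf E_x[e^{-q\tau_n}]\le\mathbf E_a[e^{-q\tau_1}]^n$. Moreover $\mathbf E_a[e^{-q\tau_1}]<1$ because $\tau_1>0$. Therefore
$$\int_0^\infty e^{-qt}\,dL_t^*\le L_0^*+\sum_{n\ge0}e^{-q\tau_n}$$
has finite mean. Now use $R^*\le a+|X|+L^*$ and (2.1). □

The next result is the core of the paper.

**Theorem 1.** *Suppose that $\varphi k_a(a)=1$. For all $x,y\ge0$ and every strategy $\bar\pi\in\overline\Pi$ with initial capital $y$,*
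$$\bar v_{\bar\pi}(y)\le\bar v_{\bar\pi_{0,a}}(x)+\varphi k_a(x)(y-x). \tag{4.3}$$
*In particular, taking $y=x$, the strategy $\bar\pi_{0,a}$ is optimal.*

*Proof.* We may assume that $\bar\pi=(L,R)$ is integrable. Run both strategies under $\mathbf P_x$, so that the reserves of $\bar\pi$ are $V=(y-x)+X-L+R$.

*Step 1: move each payment to the next zero of $V^*$.* For a control $A$, the stopping times $\tau_u=\inf\{t:A_t>u\}$ satisfy $\int_0^\infty f(t)\,dA_t=\int_0^\infty f(\tau_u)\mathbf 1_{\{\tau_u<\infty\}}du$ for Borel $f\ge0$. Applying (4.2) at each $\tau_u$ gives
$$\mathbf E_x\Big[\int_0^\infty e^{-q\rho_t}\,dA_t\Big]=\mathbf E_x\Big[\int_0^\infty e^{-qt}k_a(V^*_t)\,dA_t\Big].$$
By Lemma 1, $1\le\varphi k_a\le\varphi$. Using the lower bound for $A=L$ and the upper bound for $A=R$, we obtain
$$\bar v_{\bar\pi}(y)\le\varphi\,\mathbf E_x\Big[\int_0^\infty e^{-q\rho_t}\,d(L-R)_t\Big].$$
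For $(L^*,R^*)$ the corresponding relation is an equality, by (4.1) and because $\varphi k_a(a)=1$ and $k_a(0)=1$. With $D=(L-R)-(L^*-R^*)$, subtraction gives
$$\bar v_{\bar\pi}(y)-\bar v_{\bar\pi_{0,a}}(x)\le\varphi\,\mathbf E_x\Big[\int_0^\infty e^{-q\rho_t}\,dD_t\Big]. \tag{4.4}$$

*Step 2: compare the paths at these zeros.* We have $D=y-x+V^*-V$ and $V\ge0$, so
$$D_u\le y-x\quad\text{whenever }V^*_u=0.$$
Let $I_s=\{t\ge0:\rho_t\le s\}$. By right-continuity, $t\in I_s$ exactly when $V^*$ has a zero in $[t,s]$. Thus $I_s$ is empty for $s<\rho_0$. For $s\ge\rho_0$ it is the union of the intervals $[0,u_n]$ along a nondecreasing sequence of zeros $u_n\le s$, so that $\int_{I_s}dD=\lim_nD_{u_n}\le y-x$. Fubini's theorem applies because $\rho_t\ge t$ and both strategies are integrable. It gives
$$\int_0^\infty e^{-q\rho_t}\,dD_t=\int_{\rho_0}^\infty qe^{-qs}\Big(\int_{I_s}dD\Big)ds\le(y-x)e^{-q\rho_0}.$$
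Insert this in (4.4) and use $\mathbf E_x[e^{-q\rho_0}]=k_a(x)$. □

## 5. Optimal dividend strategies

### 5.1. The classical problem

By Section 3.1, $W'$ is a continuous map of $[0,\infty)$ into $(0,\infty]$ that tends to infinity. It therefore attains a finite positive minimum at some $c^*<\infty$. Any minimizer may be used below, in particular the one selected in [2].

Formula (3.6) extends $v_{c^*}$ by zero to $(-\infty,0)$. If $(\gamma,\sigma^2,\nu)$ is the triplet of $X$, write
$$\Gamma f(x)=\frac{\sigma^2}2f''(x)+\gamma f'(x)+\int_{(-\infty,0)}\big[f(x+z)-f(x)-zf'(x)\mathbf 1_{\{|z|<1\}}\big]\nu(dz).$$
This is well defined for $f=v_{c^*}$ and $x>c^*$, since $v_{c^*}$ is affine near such $x$.

**Theorem 2.** (i) *The strategy $\pi_{c^*}$ is optimal in $\Pi_{\le c^*}$, and $\sup_{\pi\in\Pi_{\le c^*}}v_\pi=v_{c^*}$. Moreover $v_*=v_{c^*}$ on $[0,c^*]$.*

(ii) *If $(\Gamma-q)v_{c^*}\le0$ on $(c^*,\infty)$, then $\pi_{c^*}$ is optimal in $\Pi$ and $v_*=v_{c^*}$ on $[0,\infty)$.*

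In [2] it is assumed in addition that $\sigma>0$, or that $X$ has bounded variation, or that $v_{c^*}\in C^2(0,\infty)$.

### 5.2. The bail-out problem

For $a>0$ define
$$\bar v_a(x)=\varphi\Big(\overline Z(x)+\frac\mu q\Big)+B_aZ(x)\quad(x\le a),\qquad B_a=\frac{1-\varphi Z(a)}{qW(a)}, \tag{5.1}$$
and $\bar v_a(x)=x-a+\bar v_a(a)$ for $x>a$. For now this is only a formula.

If $X$ has bounded variation, let $\bar\pi_{0,0}$ be the strategy that pays $L_t=x+\delta t$ and meets every jump by an injection. Then $V\equiv0$ and $\mathbf E_x[R_t]=(\delta-\mu)t$, so its value is
$$\bar v_0(x)=x+\frac{\varphi\mu+(1-\varphi)\delta}{q}.$$
Finally, let
$$G(a)=[\varphi Z(a)-1]W'(a)-\varphi qW(a)^2,\qquad d^*=\inf\{a>0:G(a)\le0\}.$$

**Theorem 3.** *Let $\mu>-\infty$ and $\varphi>1$. Then $d^*<\infty$, the strategy $\bar\pi_{0,d^*}$ is optimal in $\overline\Pi$ for every initial capital, and $\bar v_*=\bar v_{d^*}$ on $[0,\infty)$.*

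### 5.3. Proof of Theorem 2

Put $Q_tw(y)=\mathbf E_y[e^{-qt}w(X_t);\,t<T_0^-]$.

**Lemma 3.** *Let $w:[0,\infty)\to[0,\infty)$ be continuous. If $w(y)-y$ is nondecreasing and $Q_tw\le w$ for all $t$, then $v_*\le w$.*

*Proof.* Fix a strategy $\pi$ and $\varepsilon,h>0$. Let $Y=U+\varepsilon$ and $\zeta=\inf\{t:Y_t<0\}$. By right-continuity, every payment counted in $v_\pi$ is made strictly before $\zeta$. Set $b_n=\mathbf E_x[e^{-qnh}w(Y_{nh});\,nh<\zeta]$.

The process $s\mapsto Y_{nh}+X_{nh+s}-X_{nh}$ dominates $Y_{nh+s}$. On $\{(n+1)h<\zeta\}$ its first passage below zero therefore comes after time $h$. At time $h$ it equals $Y_{(n+1)h}+L_{(n+1)h}-L_{nh}$. The Markov property and the two hypotheses on $w$ give
$$b_{n+1}+\mathbf E_x\big[e^{-q(n+1)h}(L_{(n+1)h}-L_{nh});\,(n+1)h<\zeta\big]\le\mathbf E_x\big[e^{-qnh}Q_hw(Y_{nh});\,nh<\zeta\big]\le b_n .$$
Also $b_0+\mathbf E_x[L_0;\,0<\zeta]\le w(x+\varepsilon)$. Summing these inequalities and writing $t_h=h\lceil t/h\rceil$, we get
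$$\mathbf E_x\Big[\int_0^\infty e^{-qt_h}\mathbf 1_{\{t_h<\zeta\}}\,dL_t\Big]\le w(x+\varepsilon).$$
Let $h\downarrow0$, using Fatou's lemma, and then let $\varepsilon\downarrow0$. □

*Proof of Theorem 2.* Write $c=c^*$, $v=v_c$ and $w=W/W'(c)$. By Proposition 1, the strategy $\pi_c\in\Pi_{\le c}$ has value $v$, so only upper bounds are needed. Since $w'\ge1$ on $(0,\infty)$, we have $v\le w$, with equality on $(-\infty,c]$.

(i) For $a>y\geq 0$, identity (3.1) and the Markov property give
$$W(y)\ge W(a)\,\mathbf E_y\big[e^{-qT_a^+};\,t<T_a^+<T_0^-\big]=\mathbf E_y\big[e^{-qt}W(X_t);\,t<T_{0,a}\big].$$
Letting $a\to\infty$ shows that $Q_tw\le w$. By Lemma 3, $v_*\le w$, and hence $v_*=v$ on $[0,c]$.

If $x>c$, a strategy in $\Pi_{\le c}$ pays at least $x-c$ at time $0$. Removing this amount leaves a strategy for the capital $c$. So $v_\pi(x)\le x-c+v(c)=v(x)$.

(ii) By Lemma 3 it suffices to show that $Q_tv\le v$. For $y\le c$ this is immediate:
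$$Q_tv(y)\le Q_tw(y)\le w(y)=v(y).$$
For $y>c$, let $\tau=\inf\{s:X_s\le c\}$. The strong Markov property at $\tau$ and the last display give
$$Q_tv(y)\le\mathbf E_y\big[e^{-q(t\wedge\tau)}v(X_{t\wedge\tau})\big]. \tag{5.2}$$
For large $n$ let $\tau_n$ be the exit time of $X$ from $(c+1/n,n)$. On $(-\infty,n+1]$, the function $v$ is the sum of a compactly supported $C^2$ function and a bounded function vanishing on $[c+1/(2n),\infty)$. Dynkin's formula for the first summand and the compensation formula for the second yield
$$\mathbf E_y\big[e^{-q(t\wedge\tau_n)}v(X_{t\wedge\tau_n})\big]=v(y)+\mathbf E_y\Big[\int_0^{t\wedge\tau_n}e^{-qs}(\Gamma-q)v(X_s)\,ds\Big]\le v(y).$$
By quasi-left-continuity, $\tau_n\uparrow\tau$ and $X_{t\wedge\tau_n}\to X_{t\wedge\tau}$ a.s. The latter sequence is either eventually constant or contained in $[c,\infty)$, on which $v$ is continuous. Fatou's lemma now bounds the right side of (5.2) by $v(y)$. □

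### 5.4. Proof of Theorem 3

Let $\hat\tau_a=\inf\{t:S_t-X_t>a\}$, which equals $\sigma_a$ under $\mathbf P_a$. By (3.5) and Lemma 1,
$$\frac{G(a)}{W'(a)}=\varphi k_a(a)-1=\varphi\,\mathbf E_0[e^{-q\hat\tau_a}]-1. \tag{5.3}$$
This is continuous in $a>0$ and tends to $-1$ as $a\to\infty$. Hence $d^*<\infty$.

*The case $d^*>0$.* Put $a=d^*$. By continuity $\varphi k_a(a)=1$, so $\bar\pi_{0,a}$ is optimal by Theorem 1. It remains to identify its value.

Applying (4.3) twice, with $x$ and $y$ exchanged, gives
$$\varphi k_a(y)(y-x)\le\bar v_*(y)-\bar v_*(x)\le\varphi k_a(x)(y-x).$$
So $\bar v_*$ is continuous on $[0,\infty)$, with derivative $\varphi k_a$ on $(0,\infty)$. The equation $G(a)=0$ says that $B_a=-\varphi W(a)/W'(a)$. By (5.1) and Lemma 1, $\bar v_a$ therefore has the same derivative. On $(-\infty,0]$ the function $\bar v_a$ has slope $\varphi$, and we extend $\bar v_*$ with this slope too. Then $\bar v_*-\bar v_a$ is a constant $K$ on $\mathbf R$.

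Fix $x\in(0,a)$ and let $T=T_{0,a}$. We claim that both functions satisfy
$$f(x)=\mathbf E_x[e^{-qT}f(X_T)]. \tag{5.4}$$
For $\bar v_*$ this is the strong Markov property, since $\bar\pi_{0,a}$ does nothing before $T$ and covers any deficit at $T$. For $\bar v_a$, let $p(y)=q(B_a+\varphi y)$ and
$$\ell(y)=\mathbf E_y\Big[\int_0^\infty e^{-qt}p(X_t)\,dt\Big]=B_a+\varphi\Big(y+\frac\mu q\Big).$$
Since $(W*p)(y)=B_a(Z(y)-1)+\varphi(\overline Z(y)-y)$, we have $\bar v_a=\ell+W*p$ on $(-\infty,a]$. The strong Markov property, followed by (3.2) and (3.1), gives
$$\ell(x)-\mathbf E_x[e^{-qT}\ell(X_T)]=\mathbf E_x\Big[\int_0^Te^{-qt}p(X_t)\,dt\Big]=\mathbf E_x[e^{-qT}(W*p)(X_T)]-(W*p)(x).$$
This is (5.4) for $\bar v_a$. Consequently $K=K\,\mathbf E_x[e^{-qT}]$, and $K=0$ because $T>0$.

*The case $d^*=0$.* As $a\downarrow0$, the time $\hat\tau_a$ decreases to $\hat\tau_0$. So (5.3) gives $\mathbf E_0[e^{-q\hat\tau_0}]\le1/\varphi<1$. With positive probability, then, $X$ is nondecreasing on an initial interval. This forces bounded variation and $\lambda<\infty$. Hence $\hat\tau_0$ is the first jump time and $\lambda/(q+\lambda)\le1/\varphi$, that is,
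$$(\varphi-1)\lambda\le q.$$

Take an integrable strategy and let $J=\mathbf E_x[\int_0^\infty e^{-qt}V_t\,dt]$. At each jump of $X$, solvency requires $\Delta R_t\ge|\Delta X_t|-V_{t-}$. By the compensation formula,
$$\mathbf E_x\Big[\int_0^\infty e^{-qt}\,dR_t\Big]\ge\frac{\delta-\mu}q-\lambda J.$$
Substituting in (2.2), we find
$$\bar v_{\bar\pi}(x)\le\bar v_0(x)-[q-(\varphi-1)\lambda]J\le\bar v_0(x).$$
The strategy $\bar\pi_{0,0}$ attains this bound. □

**Remark.** The separate values $f$ and $g$ of the discounted dividends and injections under $\bar\pi_{0,a}$ ([2], Theorem 1) were not needed, but they now follow for every $a>0$. Before the first dividend, $V^*$ is $X$ reflected at zero. The passage time of that process above $a$ has Laplace transform $Z(x)/Z(a)$ by [14], so $f=f(0)Z$ on $[0,a]$. Lemma 1 shows that $\rho=\sigma_a$ holds $\mathbf P_a$-a.s., so Proposition 1 gives $f(a)=W(a)/W'(a)+k_a(a)f(0)$. Solving yields $f(0)=1/(qW(a))$.

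The first case of the proof used only the relation $\varphi k_a(a)=1$. Choosing $\varphi=1/k_a(a)$ therefore gives $f-\varphi g=\bar v_a$. Thus, for $x\in[0,a]$,
$$f(x)=\frac{Z(x)}{qW(a)},\qquad g(x)=\frac{Z(a)Z(x)}{qW(a)}-\overline Z(x)-\frac\mu q .$$

## 6. Examples

### 6.1. Brownian motion

Let $X$ be a standard Brownian motion and $\beta=\sqrt{2q}$. Then $W(x)=2\beta^{-1}\sinh\beta x$ and $k_a(x)=\cosh(\beta(a-x))/\cosh(\beta a)$ on $[0,a]$. The hypothesis of Theorem 1 reads $\cosh(\beta a)=\varphi$. Hence
$$d^*=\beta^{-1}\operatorname{arcosh}\varphi,\qquad \bar v_*(x)=\beta^{-1}\sinh(\beta(x-d^*))\quad(0\le x\le d^*).$$

### 6.2. The Cramér–Lundberg model

Here $\lambda<\infty$ and $X$ has bounded variation. As $a\downarrow0$, $k_a(a)$ increases to $\lambda/(q+\lambda)$. By (5.3), $d^*=0$ exactly when $(\varphi-1)\lambda\le q$. The proof explains this threshold: a unit of reserves costs $q$ per unit time in interest, and it saves at most $\varphi-1$ at each claim.
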